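# Sample reuse by a union bound: a short proof and the exact failure probability

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Jin, Karmarkar, Sidford and Wang says that an iterative method can reuse one random seed in every call to a high-accuracy sub-solver, provided it adds uniform noise to each answer. We give a short proof for the same algorithm: reduce the errors modulo the width of the noise, then take a union bound. The resulting failure bound is exactly optimal.

The theorem as printed puts no restriction on the dimension of the answers, and we show that in this generality it is false. Our proof establishes the printed statement, with its constants, for every choice of parameters for which it is true. It also gives a version valid in all dimensions, with a smaller failure probability, which can replace the original in its applications.

## 1. Setting and results

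### The algorithm

We use the setting of [1], writing $n$ for $n_{\rm outer}$ and $f$ for $f^{\rm sub}$. All norms are $\ell_\infty$ norms and all maps are measurable.

An *outer method* has a starting point $u_0\in\mathbb R^d$ and a deterministic update rule $\zeta$. Given answers $y_1,\dots,y_n\in\mathbb R^p$, it computes $u_t=\zeta(u_{t-1},y_t)$ and outputs a fixed convex combination of $u_1,\dots,u_n$. It is *$(\eta,\beta)$-robust* with respect to $f:\mathbb R^d\to\mathbb R^p$ if its output is a $\beta$-accurate solution whenever $\|y_t-f(u_{t-1})\|\le\eta$ for all $t$.

A *sub-solver* $A(u;s,\omega)\in\mathbb R^p$ uses a seed $s$, whose law does not depend on $u$, and independent coins $\omega$. The input-dependent seed $\chi$ of [1] is sampled from $u$ and $\omega$. The sub-solver is a *$(\rho,\delta)$-approximation* of $f$ if
$$\Pr_{s,\omega}\big[\|A(u;s,\omega)-f(u)\|>\rho\big]\le\delta\qquad\text{for every fixed }u.\tag{1}$$

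The algorithm $\mathrm{Reuse}(\tau)$ draws $s$ **once** and runs the outer method with
$$y_t=A(u_{t-1};s,\omega_t)+e_t .$$
The coins $\omega_t$ are fresh in each round, and $e_t$ is fresh noise, uniform on $[-\tau,\tau]^p$. The algorithm *fails* if its output is not $\beta$-accurate. The difficulty is that $u_{t-1}$ depends on $s$, so (1) does not apply to it.

The main theorem of [1] is the following.

> **Statement J** ([1, Theorem 2.6]). Let $\delta\in(0,1)$ and $\eta'=\min(\eta/2,\eta\delta)$. If the outer method is $(\eta,\beta)$-robust and $A$ is an $(\eta',\delta)$-approximation, then $\mathrm{Reuse}(\eta'/(2\delta))$ fails with probability at most $5n^2\delta$.

All references to [1] are to the arXiv text of September 2025. I have not compared it with the proceedings version.

### Previous results

The only argument for Statement J that I know of is the one in [1]. It has four stages:

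1. It defines smoothings and pseudo-independent algorithms.
2. It argues that noise makes the sub-solver pseudo-independent (Theorem 2.12).
3. It compares the reused-seed process and the fresh-seed process with a third, ideal process, using two total variation composition lemmas (Lemmas B.2 and B.3, giving Theorem 2.14).
4. It transfers correctness from the fresh-seed process.

Hiding a solver's randomness by comparison with "exact answer plus noise" appears earlier in Lee and Sidford [2] and van den Brand et al. [3].

Stage 2 contains an error. It bounds the total variation distance between uniform distributions on two cubes of side $2\tau$, offset by at most $\eta'$, by $(\eta'/2\tau)^p$. For an offset of $\eta'$ in every coordinate, the distance is $1-(1-\eta'/2\tau)^p$. Correcting this and streamlining the comparison gives a failure bound of the form $n\delta+np\eta'/(2\tau)$. That yields Statement J only for $p<5n$.

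Related results are known for algorithms that *round* their answers. In our notation:

- The perturb-and-round method of Saks and Zhou [4], as analysed by Hoza and Klivans [5], has error $O(\rho np/\gamma)$ and failure probability $n\delta+\gamma$.
- Hoza and Klivans [5] obtain error $O(\rho p)$ and failure probability $(p+1)^{O(n)}\delta$ with a single seed. Their main theorem has a much smaller failure probability, but it changes the seed between calls and so does not reuse samples.

### What is new

**Theorem 1.** Let $0<\rho\le\tau$ and $\rho+\tau\le\eta$, and put $q=\rho/\tau$. Suppose the outer method is $(\eta,\beta)$-robust and $A$ is a $(\rho,\delta)$-approximation. Then $\mathrm{Reuse}(\tau)$ fails with probability at most
$$\Phi:=\mathbb E\min\Big\{1,\ \delta\sum_{t=0}^{n-1}2^{K_t}\Big\}\ \le\ n\delta\,e^{qp(n-1)},\tag{2}$$
where $K_t$ is the number of heads in the first $pt$ tosses of a coin with heads probability $q$.

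**Corollary 2.**

(a) Statement J holds as printed whenever $2\delta p(n-1)\le\ln(5n)$. In particular, it holds whenever $\delta\le 1/(pn)$.

(b) For all $n$, $p$ and $\delta$: if the outer method is $(\eta,\beta)$-robust and $A$ is an $(\eta/(2pn),\delta)$-approximation, then $\mathrm{Reuse}(\eta/2)$ fails with probability at most $3n\delta$.

**Theorem 3.** For all $n,p\ge1$, all $\delta\in(0,1)$, and all $\rho,\tau,\eta$ as in Theorem 1, some instance satisfying its hypotheses fails with probability exactly $\Phi$.

**Corollary 4.** Theorem 1 implies Statement J for every triple $(n,p,\delta)$ for which Statement J is true. Statement J is false whenever $10n^2\delta<1$ and $2\delta p(n-1)>2\log_2(10n^2)$.

Thus a restriction like the one in Corollary 2(a) cannot be avoided by any proof.

The proof of Theorem 1 considers a single process. It uses no pseudo-independence, total variation distance, coupling or composition theorem. Its two ingredients are classical. Uniform noise is uniform modulo its width, which is the principle of dithering [6]. A union bound over possible histories handles adaptive inputs, as in [5]. The new observation is that these combine to analyse the algorithm of [1], which does no rounding, with no loss at all.

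Section 2 contains the whole proof of the reuse theorem. Section 3 is needed only to show that nothing stronger is true.

## 2. The proof

**Proof of Theorem 1.** Say that call $t$ is *good* if $\|A(u_{t-1};s,\omega_t)-f(u_{t-1})\|\le\rho$, and *bad* otherwise. Let $z_t=y_t-f(u_{t-1})$ be the total error in round $t$. A good call has $\|z_t\|\le\tau+\rho\le\eta$. By robustness, it suffices to bound the probability that some call is bad.

*Reduce modulo $2\tau$.* Let $r_t\in[-\tau,\tau)^p$ be the coordinatewise residue of $z_t$ modulo $2\tau$, and let $W=(s,\omega_1,\dots,\omega_n)$. Given $W$ and $e_1,\dots,e_{t-1}$, the earlier residues are fixed and $z_t$ is a fixed translate of $e_t$, so $r_t$ is uniform. Hence $r_1,\dots,r_n$ are uniform, independent of each other, and **independent of $W$**.

*Take a union bound.* Condition on $r_1,\dots,r_n$. This leaves the law of $W$ unchanged. If call $t$ is good, then $z_t$ lies in the fixed finite set
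$$Z_t=(r_t+2\tau\mathbb Z^p)\cap[-\tau-\rho,\ \tau+\rho]^p .$$
The errors determine the iterates, because $u_t=\zeta(u_{t-1},f(u_{t-1})+z_t)$. So if the first $t$ calls are good, $u_t$ lies in a fixed list of at most $|Z_1|\cdots|Z_t|$ points. By (1), at each point of this list $A(\cdot\,;s,\omega_{t+1})$ errs by more than $\rho$ with probability at most $\delta$. Summing over the time and the input of the first bad call gives
$$\Pr[\text{some call is bad}\mid r_1,\dots,r_n]\le\min\Big\{1,\ \delta\sum_{t=0}^{n-1}|Z_1|\cdots|Z_t|\Big\}.\tag{3}$$

*Count.* Almost surely, a coordinate of $r_t$ has two representatives in $[-\tau-\rho,\tau+\rho]$ if its absolute value exceeds $\tau-\rho$, and one otherwise. The first case has probability $q$, independently across coordinates and rounds. So $|Z_1|\cdots|Z_t|=2^{K_t}$, with $K_t$ distributed as in the statement, and averaging (3) gives $\Phi$. The inequality in (2) follows from $\mathbb E\,2^{K_t}=(1+q)^{pt}\le e^{qpt}$. ∎

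**Proof of Corollary 2.** (a) Statement J is vacuous for $\delta\ge1/5$. For $\delta<1/5$, its parameters are
$$\rho=\eta\delta,\qquad\tau=\eta/2,\qquad q=2\delta.\tag{4}$$
By (2), the failure probability is at most $n\delta\,e^{2\delta p(n-1)}\le5n^2\delta$. If $\delta\le1/(pn)$, then $2\delta p(n-1)\le2(n-1)/n\le\ln(5n)$, so the condition holds.

(b) Here $q=1/(pn)$, so (2) is at most $e\,n\delta\le 3n\delta$. ∎

## 3. The bound is exact

The example below lets the sub-solver leak its seed through its answers, a standard attack on seed reuse (see [5]). We arrange it so that the events in the union bound are disjoint.

**Proof of Theorem 3.**

*The outer method.* Let $f\equiv0$ and $d=1+np$. A state $u=(t,y_1,\dots,y_n)$ consists of a counter and $n$ blocks in $\mathbb R^p$. Start at $u_0=0$. If $t\in\{0,\dots,n-1\}$, the rule $\zeta$ writes the new answer into block $t+1$ and increments the counter. On all other states, $\zeta$ does nothing and the sub-solver returns $0$. The output is $u_n$.

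The problem is to minimize $\max_i\|y_i\|$ to additive accuracy $\beta=\eta$. This method is $(\eta,\beta)$-robust by definition.

*The sub-solver.* The seed $s$ consists of independent uniform sign vectors $\sigma_1,\dots,\sigma_n\in\{\pm1\}^p$ and an independent uniform $\theta\in[0,1)$. No other coins are used.

Call a coordinate $y_i(j)$ of a state *revealing* if $|y_i(j)|>\tau-\rho$. Let $k_i$ be the number of revealing coordinates in the first $i$ blocks, so $k_0=0$. Put
$$b_{-1}=0,\qquad b_i=\delta\,(2^{k_0}+\dots+2^{k_i}).$$
On a state with counter $t\in\{0,\dots,n-1\}$, the sub-solver tests two conditions:

1. $\sigma_i(j)=\operatorname{sign}y_i(j)$ for every revealing coordinate with $i\le t$;
2. $b_{t-1}\le\theta<b_t$.

If both hold, it returns the bad answer $(\eta+2\tau,\dots,\eta+2\tau)$. Otherwise it returns the good answer $\rho\sigma_{t+1}$.

For a fixed state the two conditions are independent. The first has probability $2^{-k_t}$ and the second has probability at most $\delta2^{k_t}$. So the sub-solver is a $(\rho,\delta)$-approximation of $f$.

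*The run.* Put $\tilde y_i=\rho\sigma_i+e_i$ for all $i\le n$, and compute $k_i$ and $b_i$ from these vectors. Before the first bad call, the actual answers are $y_i=\tilde y_i$.

If $\sigma_i(j)=1$, then $\tilde y_i(j)$ is uniform on $[-(\tau-\rho),\tau+\rho]$. It is therefore revealing with probability $2\rho/(2\tau)=q$, and it is positive when revealing. The case $\sigma_i(j)=-1$ is symmetric.

It follows that $(k_t)$ has the same joint law as $(K_t)$, and that condition 1 holds at every call up to and including the first bad one. So a bad call occurs exactly when $\theta$ lies in one of the consecutive intervals $[b_{t-1},b_t)$ with $0\le t<n$, that is, when $\theta<b_{n-1}$. Since $\theta$ is independent of the $\tilde y_i$, this has probability $\mathbb E\min\{1,b_{n-1}\}=\Phi$.

A bad call writes a block of norm at least $\eta+\tau$, so the algorithm fails. If no call is bad, it succeeds. ∎

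**Proof of Corollary 4.** We may assume $\delta<1/5$, so the parameters are given by (4). By Theorems 1 and 3, Statement J is true at $(n,p,\delta)$ if and only if $\Phi\le5n^2\delta$. In that case Theorem 1 proves it.

Now let $m=2\delta p(n-1)$, and suppose $m>2\log_2(10n^2)$ and $10n^2\delta<1$. Then $n\ge2$, so $m>8$. The variable $K_{n-1}$ has mean $m$ and variance at most $m$. Chebyshev's inequality gives $\Pr[K_{n-1}<m/2]\le4/m<1/2$. Therefore
$$\Phi\ \ge\ \tfrac12\min\{1,\delta2^{m/2}\}\ >\ 5n^2\delta.\qquad∎$$

**A numerical counterexample.** Take $n=2$, $\delta=0.01$ and $p=1000$. Statement J promises failure probability at most $0.2$. Here $K_1$ has mean $20$ and variance $19.6$, so $\Pr[K_1\le6]\le19.6/14^2=0.1$. Since $\delta2^7>1$, the instance above fails with probability at least $0.9$.

## 4. Consequences for the rest of [1]

**The applications.** The counterexample does not undermine the query trade-offs in [1]. Those apply Statement J to sub-solvers whose cost is polylogarithmic in the inverse accuracy and inverse failure probability. To reach overall failure probability $\gamma$, the requirements are:

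| | Sub-solver accuracy | Sub-solver failure probability | Noise $\tau$ |
|---|---|---|---|
| Statement J | $\eta\gamma/(5n^2)$ | $\gamma/(5n^2)$ | $\eta/2$ |
| Corollary 2(b) | $\eta/(2pn)$ | $\gamma/(3n)$ | $\eta/2$ |

Corollary 2(b) can therefore replace Statement J in each such use, at the cost of at most a factor polylogarithmic in $p$. The required accuracy also no longer depends on $\gamma$. The application-specific robustness and sub-solver guarantees are hypotheses of the theorem, and we do not reprove them.

**Closeness to fresh sampling.** The paper [1] also concludes, as an intermediate step, that the reused-seed and fresh-seed runs are close in total variation. We did not need this, but it follows from the same proof with the dimension factor restored.

With probability at least $1-npq$, every $Z_t$ equals $\{r_t\}$. On that event, (3) shows that $z_t=r_t$ for all $t$, except with conditional probability at most $n\delta$. So the whole trajectory is within total variation distance $n(\delta+pq)$ of the one driven by independent uniform errors. The argument applies unchanged when $W$ contains a fresh seed for each call. Hence the two noisy runs are within distance $2n(\delta+pq)$ of each other.
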